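\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\Sp}{\mathrm{Sp}}
\numberwithin{equation}{section}

\title{\huge Log-Concavity of Independence Polynomials\\ of Forests at Almost All Indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the independence sequence of every $n$-vertex forest is log-concave at all but $O(n/\log\log n)$ indices, and that trees attain this bound up to a constant factor. Among the indices below $(1-\varepsilon)\alpha$, the largest possible number of failures is $n^{1-\exp(-\Theta(1/\varepsilon))}$. The main analytic step is a bound on the influence of a single vertex in the hard-core model, integrated over the fugacity. It holds at all fugacities, including those at which the central limit theorem fails.
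\end{abstract}

\section{Introduction}

Let $i_k(G)$ count the independent sets of size $k$ in a graph $G$, and let $\alpha(G)$ be the largest $k$ with $i_k(G)>0$. These numbers form the \emph{independence sequence} of $G$, and $Z_G(x)=\sum_k i_k(G)x^k$ is its \emph{independence polynomial}. An index $1\le k<\alpha(G)$ is a \emph{break} if
\[
 i_k(G)^2<i_{k-1}(G)\,i_{k+1}(G).
\]
Thus the sequence is log-concave exactly when it has no breaks.

Alavi, Malde, Schwenk, and Erd\H{o}s~\cite{AMSE} asked whether the independence sequence of a forest is always unimodal. Fang, Lu, Nevo, Yao, and Zheng~\cite{FLNYZ} proved this for all large forests, and computer-assisted proofs for all forests have since been given by Zhang and Li and by Li, Vallier, and Zhang; see~\cite{LVZ}. The stronger conjecture of Levit and Mandrescu~\cite{LM}, that forests have no breaks, is false~\cite{KL,KLYM}. It has remained unknown how badly it can fail.

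In this paper, we determine the largest possible number of breaks up to a constant factor.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all sufficiently large $n$,
\begin{enumerate}
\item every forest with at most $n$ vertices has at most $Cn/\log\log n$ breaks;
\item some tree with at most $n$ vertices has at least $cn/\log\log n$ breaks.
\end{enumerate}
\end{theorem}

Since an $n$-vertex forest has $\alpha\ge n/2$, the log-concavity conjecture holds at a proportion $1-o(1)$ of the indices of every forest.

Earlier positive results for general forests exclude breaks from an interval. It is shown in~\cite{FLNYZ} that a large forest has no break between $n/5$ and $17\alpha/25$, and Levit~\cite{Levit} extended this interval down to $k=1$. These results leave a linear number of indices uncontrolled.

In the other direction, Galvin~\cite{Galvin} produced a break at distance of order $\alpha/\log\alpha$ from the end of the sequence, and Ramos and Sun~\cite{RS} found many further examples by machine search. Bautista-Ramos~\cite{BR1,BR2} showed that the number of breaks is unbounded. His second construction, suggested by Bencs, attaches paths to the leaves of a binary tree. Consecutive breaks appear in~\cite{BGG}. The largest count we know of is due to Fan~\cite{Fan}, whose trees have order $n^{1/3}$ breaks.

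We also determine how the number of breaks depends on the distance from the end of the sequence. Let $B_\varepsilon(n)$ be the largest number of breaks $k\le(1-\varepsilon)\alpha(F)$ in a forest $F$ with at most $n$ vertices.

\begin{theorem}\label{thm:bulk}
There are absolute constants $c,C,\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$ and $n\ge n_0(\varepsilon)$,
\[
 n^{1-e^{-c/\varepsilon}}\le B_\varepsilon(n)\le n^{1-e^{-C/\varepsilon}}.
\]
The lower bound is attained by trees.
\end{theorem}

Our starting point is the method of~\cite{FLNYZ}: sample an independent set from the hard-core model, reveal a small separator, and pass from normal approximation to log-concavity by Fourier inversion. That method needs a pointwise bound on the influence of a vertex, which is false at large fugacity. We replace it by a bound integrated over the fugacity (Proposition~\ref{prop:root}). The idea behind this bound is Kato's inequality~\cite{Kato,BP}, which in one dimension says that taking the positive part of a function creates no new concavity. The construction uses the spiders of~\cite{KL,Galvin} and a binary tree as in~\cite{BR2}. The tree acts as an amplifier, as in the Kesten--Stigum phenomenon~\cite{KS}. The new feature is a family of exponentially many such amplifiers, tuned to different fugacities.

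Section~\ref{sec:sketch} outlines the argument and Section~\ref{sec:hardcore} fixes notation. Sections~\ref{sec:root} and~\ref{sec:upper} prove the upper bounds, and Sections~\ref{sec:switch} and~\ref{sec:lower} prove the lower bounds. Section~\ref{sec:conclude} lists what remains open.

\paragraph{The role of AI.} This paper was produced by an AI model. Its proofs use no computer calculation and have not been formally verified.

\section{Proof sketch}\label{sec:sketch}

Let $X$ be the size of a hard-core independent set at fugacity $e^t$, with mean $\mu(t)$ and variance $\sigma^2(t)=\mu'(t)$. We associate the index $k$ with the values of $t$ for which $\mu(t)\approx k$. Counting indices then amounts to integrating $\sigma^2\,dt$.

\paragraph{Averaging the influence of a vertex.}
Let $\rho(t)$ be the part of $\sigma^2(t)$ explained by the state of the root of an $m$-vertex tree. At a particular $t$ it can be much larger than $m$. We show that its integral up to $t=\tau$ is nevertheless at most about $m^{1-a}$, where $a=e^{-O(\tau)}$. Hence a separator explains little of the variance outside a set of small measure, and there are few breaks below $\mu(\tau)$. This works up to $\tau\asymp\log\log n$. An entropy bound shows that at most $n/\tau$ indices lie above $\mu(\tau)$.

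\paragraph{Building switches.}
At $t\asymp\log h$, a binary tree of height $h$ almost doubles the influence of its bottom level at each step upwards. We attach spiders of size $O(\log h)$ to its leaves. The result is a \emph{switch}: in a short window of $t$, the state of the root is nearly a fair coin that shifts $X$ by about $2^h$. Changing the spiders one at a time moves the window and produces $2^h+1$ switches.

\paragraph{Combining switches.}
We take a small constant fraction of the switches, together with about $4^h$ further spiders that supply Gaussian noise. In a typical window, $X$ is then close to a mixture of two separated Gaussians, and the valley between them contains order $2^h$ breaks. This gives order $4^h$ breaks on order $4^h\log h$ vertices.

\section{Notation and two basic estimates}\label{sec:hardcore}

Throughout, $\lambda=e^t$, and the random independent set $I$ of $G$ has probability $\lambda^{|I|}/Z_G(\lambda)$. Its vertices are called \emph{occupied}, and $X=|I|$. If $f_G(t)=\log Z_G(e^t)$, then $\mu=\E X=f_G'$ and $\sigma^2=\Var X=f_G''$. The probabilities $p_k=\Prob(X=k)$ are proportional to $i_k\lambda^k$, so $p_k^2-p_{k-1}p_{k+1}$ has the sign of $i_k^2-i_{k-1}i_{k+1}$ for every $t$. The letters $c,C$ denote positive absolute constants whose values may change. We write $z^{\pm}=\max(\pm z,0)$.

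In a rooted tree, let $T_v$ be the subtree formed by $v$ and its descendants, and let $m_v$ be its order. For the model on $T_v$, let $q_v$ be the probability that $v$ is occupied, and put
\[
 u_v=\log\frac{q_v}{1-q_v},\qquad
 x_v=f_{T_v}-f_{T_v-v}=\log(1+e^{u_v}),\qquad
 y_v=\sum_w x_w,
\]
where $w$ runs over the children of $v$. The standard tree recursion (see~\cite{Weitz,FLNYZ}) reads $u_v=t-y_v$. The derivative $\delta_v=u_v'$ equals $\E(X\mid v\in I)-\E(X\mid v\notin I)$ in $T_v$, and
\begin{equation}\label{eq:rec}
 x_v'=q_v\delta_v,\qquad q_v'=q_v(1-q_v)\delta_v,\qquad
 \delta_v=1-\sum_w q_w\delta_w.
\end{equation}
Note that $q_v\le x_v$ and $q_v\le e^{t-y_v}$. The variance of the conditional mean of $X$ in $T_v$, given the state of $v$, is
\[
 \rho_v=q_v(1-q_v)\delta_v^2 .
\]
If the vertices of a tree are revealed from the root down, the step at $v$ changes the conditional mean of $X$ by a martingale increment of conditional variance $\rho_v$ or $0$. Hence
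\begin{equation}\label{eq:topdown}
 \Var X\le\sum_v\rho_v,\qquad
 \Var(X\mid\text{state of the root})\le\sum_{v\ne\text{root}}\rho_v .
\end{equation}

\begin{lemma}\label{lem:entropy}
Every $n$-vertex graph satisfies $\alpha-\mu(t)\le n/t$ for $t>0$.
\end{lemma}

\begin{proof}
By convexity, $t\mu(t)\ge f_G(t)-f_G(0)\ge\alpha t-n\log2$.
\end{proof}

The next lemma is \cite[Lemma~6.1]{FLNYZ}, with the dependence on $\lambda$ made explicit as in~\cite{Levit}. We recall the proof because we need all fugacities.

\begin{lemma}\label{lem:fourier}
For every $n$-vertex forest and $|\xi|\le\pi$,
\[
 |\E e^{\ii\xi X}|\le\exp\Bigl(-\frac{\lambda n\xi^2}{20(1+\lambda)^4}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $L$ be a color class with $|L|\ge n/2$, and let $N$ count the vertices of $L$ with no occupied neighbor. Conditioning on $I\setminus L$ gives $|\E e^{\ii\xi X}|\le\E\beta^N$, where $\beta=1-\lambda(1+\lambda)^{-2}\sin^2(\xi/2)$.

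Let $Z(s)$ be the partition function with fugacity $s$ on $L$ and $\lambda$ elsewhere, and let $\E_s$ refer to this model. Then $\E\beta^N=Z(s_0)/Z(\lambda)$, where $s_0=\beta(1+\lambda)-1\in(0,\lambda]$, and $(\log Z)'(s)=\E_sN/(1+s)$. Each vertex outside $L$ is unoccupied with conditional probability at least $1/(1+\lambda)$, whatever the other states are. The degrees in $L$ average at most $2$, so by convexity
\[
 \E_sN\ge\sum_{v\in L}(1+\lambda)^{-\deg v}\ge\frac{n}{2(1+\lambda)^2}.
\]
Integration gives $\E\beta^N\le\beta^{\,n/(2(1+\lambda)^2)}$. Finally, $\sin^2(\xi/2)\ge\xi^2/10$.
\end{proof}

\section{Root influence integrated over the fugacity}\label{sec:root}

In this section and the next, $J=[\tau_0,\tau]$ is an interval with $\tau\ge1$, and
\[
 a=e^{-2\tau}/16 .
\]

\begin{proposition}\label{prop:root}
For every rooted tree with $m$ vertices and root $v$,
\[
 \int_J\rho_v\,dt\le\bigl(16+|J|(\tau+5)^2\bigr)\,m^{1-a}.
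\]
\end{proposition}

The reason for the saving is the inequality $x_v''=q_vu_v''+\rho_v\ge q_vu_v''$. It shows that the negative part of the second derivative contracts at each step up the tree. Since $\int x_v''$ is a boundary term, the positive part must contract too. With unbounded degrees the boundary terms are too numerous to be summed, so we apply this argument to an approximation of $x_v'$.

Put $\theta=e^\tau/(1+e^\tau)$ and $A=2\tau+10$. On $J$ we have
\begin{equation}\label{eq:scalar}
 q_v\le\theta,\qquad q_v^{1/4}(2+y_v)\le A/2 .
\end{equation}
The second inequality is clear if $y_v\le\tau+3$. For larger $y_v$, use $q_v\le e^{\tau-y_v}$ and the fact that $e^{-y/4}(2+y)$ decreases for $y\ge2$.

For a Lipschitz function $z$ on $J$, let
\[
 \|z\|=|z(\tau_0)|+\int_J|z'|+|z(\tau)|.
\]
This is the total variation of $z$ extended by zero. It is twice the total decrease:
\begin{equation}\label{eq:decrease}
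 \|z\|=2\Bigl(z(\tau_0)^-+\int_J(z')^-+z(\tau)^+\Bigr).
\end{equation}

\begin{lemma}\label{lem:kato}
For every integer $j\ge0$ and every vertex $v$, there is a Lipschitz function $z_v$ on $J$ such that
\[
 |x_v'-z_v|\le A^jq_v^{3/4}m_v^{1/4},\qquad \|z_v\|\le4\theta^jm_v .
\]
\end{lemma}

\begin{proof}
For $j=0$, take $z_v=x_v'=f_{T_v}'-f_{T_v-v}'$. Both terms are nondecreasing with values in $[0,m_v]$, so each has norm at most $2m_v$.

Suppose the lemma holds for $j$, and let $z_w$ be the functions it gives for the children of $v$. We drop the subscript $v$ and put
\[
 \psi=-\sum_wz_w,\qquad s=\tfrac12A^{j+1}m^{1/4}.
\]
By \eqref{eq:rec}, H\"older's inequality, and $q_w\le x_w$,
\[
 |\delta-\psi|\le1+A^j\sum_wq_w^{3/4}m_w^{1/4}
 \le1+A^jy^{3/4}m^{1/4}\le A^jm^{1/4}(2+y).
\]
With \eqref{eq:scalar}, this gives
\begin{equation}\label{eq:psi}
 q^{1/4}|\delta-\psi|\le s,\qquad \|\psi\|\le4\theta^jm .
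\end{equation}
Define
\[
 z=\sgn(\psi)\bigl(q|\psi|-sq^{3/4}\bigr)^+ .
\]
Both $z$ and $x'=q\delta$ are within $sq^{3/4}$ of $q\psi$. Hence $|x'-z|\le2sq^{3/4}$, which is the first assertion for $j+1$.

On the open set where $z\ne0$ we have $|\psi|>sq^{-1/4}\ge|\delta-\psi|$. Thus $\delta$, and therefore $q'$, has the sign of $\psi$. It follows that almost everywhere on this set
\[
 z'=q\psi'+q'\Bigl(\psi-\tfrac34\sgn(\psi)\,sq^{-1/4}\Bigr)\ge q\psi' .
\]
On the set where $z=0$, the derivative $z'$ vanishes almost everywhere. Hence $(z')^-\le\theta(\psi')^-$ almost everywhere on $J$. Also $z^\pm\le\theta\psi^\pm$. Now \eqref{eq:decrease} gives $\|z\|\le\theta\|\psi\|\le4\theta^{j+1}m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:root}]
Fix $j\ge0$, and take $\psi$ and $s$ at the root as in \eqref{eq:psi}. Then
\[
 \rho=q'\psi+q(1-q)\delta(\delta-\psi)
 \le q'\psi+\tfrac12\rho+\tfrac12q(\delta-\psi)^2
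 \le q'\psi+\tfrac12\rho+\tfrac12s^2 .
\]
Integration by parts gives $\int_Jq'\psi\le\|\psi\|$, so
\[
 \int_J\rho\le8\theta^jm+|J|(\tau+5)^2A^{2j}m^{1/2}.
\]
Choose $j=\lfloor\log m/(8\log A)\rfloor$. Then $A^{2j}m^{1/2}\le m^{3/4}\le m^{1-a}$. Since $\theta\ge1/2$, $\log(1/\theta)\ge e^{-\tau}/2$, and $\log A\le e^\tau$, we also have $\theta^j\le2m^{-a}$.
\end{proof}

\section{Log-concavity at almost all indices}\label{sec:upper}

Fix a forest $F$ with $n$ vertices. We first apply Proposition~\ref{prop:root} along a separator. As in~\cite{FLNYZ}, we use centroids. Here, however, the trees that arise must come from a short list that does not depend on $t$, so we use the standard variant in which every piece has at most two outside neighbors.

\begin{lemma}\label{lem:separator}
For every $b\ge1$ there is a vertex set $U_b$, independent of $t$, such that the components of $F-U_b$ have at most $b$ vertices and $V_b(t):=\Var\E(X\mid I\cap U_b)$ satisfies
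\[
 \int_JV_b\,dt\le Hnb^{-a},\qquad
 H=\frac{16}{a}\bigl(16+|J|(\tau+5)^2\bigr).
\]
\end{lemma}

\begin{proof}
Start with the components of $F$ as pieces. Whenever a piece $P$ has more than $b$ vertices, choose a \emph{pivot} in $P$ and replace $P$ by the components left after deleting the pivot. Let $o$ be a centroid of $P$, so that the components of $P-o$ have at most $|P|/2$ vertices. If at most one edge of $F$ leaves $P$, the pivot is $o$. If two edges leave $P$, take the path in $P$ between their ends, and let the pivot be the vertex of this path nearest to $o$.

In both cases at most two edges leave each new piece. A new piece that avoids $o$ has at most $|P|/2$ vertices. A new piece that contains $o$ has exactly one leaving edge, so its pivot will be a centroid. Thus sizes halve at least every second step. Summing over the split pieces that contain a given vertex, and then over vertices, gives
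\begin{equation}\label{eq:pieces}
 \sum_{P\text{ split}}|P|^{1-a}\le\frac{2nb^{-a}}{1-2^{-a}}\le\frac{4nb^{-a}}a .
\end{equation}

Let $U_b$ be the set of pivots, and reveal their states in the order in which they were chosen. When the pivot of $P$ is reached, the outside neighbors of $P$ have been revealed and no vertex of $P$ has been. Conditionally, $I\cap P$ is independent of the rest and follows the hard-core law on one of at most four fixed subforests of $P$. If the pivot is not in that subforest, the conditional mean of $X$ does not change. Otherwise its increment has conditional variance $\rho$, computed in the component of the pivot, rooted at the pivot.

Bound this variance by the sum over the four subforests. The increments are orthogonal, so Proposition~\ref{prop:root} and \eqref{eq:pieces} finish the proof.
\end{proof}

Given $I\cap U_b$, the variable $X$ is a constant plus a sum of independent variables, one for each component of $F-U_b$. Write $M$ and $S$ for its conditional mean and variance. Then
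\begin{equation}\label{eq:total}
 \sigma^2=\E S+V_b,\qquad S\le nb/4 .
\end{equation}

\begin{lemma}\label{lem:criterion}
Let $K$ exceed a sufficiently large absolute constant, and let $1\le b\le K^{-9}\sqrt n$. Suppose that at some $t$,
\[
 \frac{\lambda}{20(1+\lambda)^4}\ge\frac1K,\qquad
 \sigma^2\le Kn,\qquad V_b\le K^{-12}n .
\]
Then $i_k^2>i_{k-1}i_{k+1}$ for every integer $k$ with $|k-\mu(t)|\le1$.
\end{lemma}

\begin{proof}
Let $\varphi(\xi)=\E e^{\ii\xi(X-k)}$ and $\xi_0=K/\sqrt n$, so that $\xi_0\le b\xi_0\le K^{-8}$. By Fourier inversion,
\begin{equation}\label{eq:inversion}
 \pi(2p_k-p_{k-1}-p_{k+1})
 =\int_{-\pi}^{\pi}(1-\cos\xi)\operatorname{Re}\varphi(\xi)\,d\xi .
\end{equation}
If $Y$ is centered with $|Y|\le b$ and variance $v$, and $|\xi|b\le1$, then Taylor expansion gives $|\E e^{\ii\xi Y}-e^{-v\xi^2/2}|\le|\xi|^3bv$. Apply this to the components, conditionally on $I\cap U_b$. For $|\xi|\le\xi_0$ we obtain
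\[
 \operatorname{Re}\varphi(\xi)
 \ge\E e^{-S\xi^2/2}-\xi_0\E|M-k|-\xi_0^3b\,\E S
 \ge e^{-Kn\xi^2/2}-3K^{-5},
\]
using Jensen's inequality, $\E S\le Kn$, and $\E|M-k|\le\sqrt{V_b}+1$.

So the range $|\xi|\le\xi_0$ contributes at least $(cK^{-3/2}-K^{-2})n^{-3/2}$ to \eqref{eq:inversion}. By Lemma~\ref{lem:fourier}, the remaining range contributes at most
\[
 \int_{|\xi|>\xi_0}\xi^2e^{-n\xi^2/K}\,d\xi\le Ce^{-K/2}K^{3/2}n^{-3/2}
\]
in absolute value. For large $K$ we conclude that $2p_k>p_{k-1}+p_{k+1}$, and hence $p_k^2>p_{k-1}p_{k+1}$.
\end{proof}

\begin{proposition}\label{prop:count}
For every $\tau\ge1$, an $n$-vertex forest has at most $e^{C\tau}n^{1-ce^{-4\tau}}$ breaks $k\le\mu(\tau)$.
\end{proposition}

\begin{proof}
Let $R=n^{a^2/100}$, and let $C_0$ be a large absolute constant. If $R<e^{C_0\tau}$, the trivial bound $n$ suffices. We assume $R\ge e^{C_0\tau}$ and show that there are $O(n/\sqrt R)$ such breaks.

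Take $\tau_0=-\frac12\log R$. For large $C_0$ we have $H\le R$, and $\lambda/(20(1+\lambda)^4)\ge1/R$ throughout $J$. Put
\[
 K=R^{2/a},\qquad b=K^{15/a}.
\]
Then $K\ge R$ and $bK^9\le R^{48/a^2}\le\sqrt n$. Hence Lemma~\ref{lem:criterion} applies at every $t\in J$ outside the two sets
\[
 J_1=\{t\in J:\sigma^2>Kn\},\qquad
 J_2=\{t\in J:\sigma^2\le Kn,\ V_b>K^{-12}n\}.
\]
On $J_1$, equation \eqref{eq:total} for the separator $U_K$ gives $\sigma^2\le2V_K$. On $J_2$ we have $\sigma^2\le K^{13}V_b$. By Lemma~\ref{lem:separator},
\[
 \int_{J_1\cup J_2}\sigma^2\,dt\le2RnK^{-a}+K^{13}Rnb^{-a}\le\frac{3n}R .
\]

Let $k$ be a break with $\mu(\tau_0)+\frac12\le k\le\mu(\tau)-\frac12$. The interval $\{t:|\mu(t)-k|<\frac12\}$ must lie in $J_1\cup J_2$. These intervals are disjoint, and $\sigma^2=\mu'$ has integral $1$ over each. So there are at most $3n/R$ such breaks. At most $\mu(\tau_0)+2\le n/\sqrt R+2$ other positive indices are at most $\mu(\tau)$.
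\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:bulk}]
Let $F$ have at most $n$ vertices. With $\tau=\frac15\log\log n$, Proposition~\ref{prop:count} gives at most
\[
 n(\log n)^C\exp\bigl(-c(\log n)^{1/5}\bigr)=o(n/\log\log n)
\]
breaks up to $\mu(\tau)$. By Lemma~\ref{lem:entropy}, at most $5n/\log\log n$ indices lie strictly between $\mu(\tau)$ and $\alpha$.

With $\tau=2/\varepsilon$, Lemma~\ref{lem:entropy} and $|V(F)|\le2\alpha$ give $\mu(\tau)\ge(1-\varepsilon)\alpha$. Therefore $B_\varepsilon(n)\le e^{C/\varepsilon}n^{1-ce^{-8/\varepsilon}}$. This is at most $n^{1-e^{-9/\varepsilon}}$ for small $\varepsilon$ and large $n$.
\end{proof}

\section{A family of switches}\label{sec:switch}

From now on, $h\ge\ell\ge\ell_0$ are integers, where $\ell_0$ is a sufficiently large absolute constant. We put
\[
 \eta=2^{-\ell/4}\le\frac1{30},\qquad Q=e^{3\eta h},\qquad
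 J=\Bigl[\tfrac32(\ell-1)\log2,\ \tfrac32(\ell+2)\log2\Bigr]\subset[\ell,2\ell],
\]
and consider only $t\in J$.

The spider $\Sp_r$ consists of a root joined to an end of each of $r$ disjoint edges. At its root,
\begin{equation}\label{eq:spider}
 u=t-rg(t),\qquad g=\log\frac{1+2\lambda}{1+\lambda},\qquad
 0<\log2-g\le\frac1\lambda,\qquad 0<g'\le\frac1\lambda .
\end{equation}

Define rooted trees $T(j,\nu)$ for $0\le\nu\le2^j$ as follows. Let $T(0,0)=\Sp_\ell$ and $T(0,1)=\Sp_{\ell+1}$. For $j\ge1$, the root of $T(j,\nu)$ has two children, with subtrees
\[
 T(j-1,\lfloor\nu/2\rfloor)\quad\text{and}\quad T(j-1,\lceil\nu/2\rceil).
\]
The \emph{skeleton} is the resulting complete binary tree; its vertices of height $0$ are the roots of the spiders.

The \emph{switches} are the trees $T_\nu=T(h,\nu)$. Each has at most $2^h(2\ell+4)$ vertices. We write $u_\nu,\delta_\nu$ for the root quantities of $T_\nu$, and $\sigma_\nu^2$ for the variance of $X$ on $T_\nu$. A switch is \emph{balanced} at $t$ if $|u_\nu(t)|\le1$.

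\begin{proposition}\label{prop:switch}
The switches have the following properties.
\begin{enumerate}
\item For each $\nu$, the function $u_\nu$ takes every value in $[-1,1]$ on $J$.
\item At each $t\in J$, at most $5Q$ switches are balanced.
\item If $T_\nu$ is balanced at $t$, then $2^h/(3Q)\le|\delta_\nu|\le2^{h+1}$, and the variance of $X$ given either state of the root is at most $25\eta\delta_\nu^2$.
\item For each $\nu$, we have $\int_J\sigma_\nu^2\,dt\le3\cdot2^h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (4) follows from $\sigma^2=\mu'$ and Lemma~\ref{lem:entropy} at the left end of $J$. We treat the other parts in turn.

\paragraph{The ends of the interval.}
By \eqref{eq:spider}, all vertices of height $0$ have $u\le t/3-1/2$ at the left end of $J$, and all have $u\ge t/3+1/2$ at the right end.

If all skeleton vertices at one height have $u\ge t/3+s$, then those at the next height have $u\le t/3-2s$, because $x\ge u$. If all have $u\le t/3-s$ with $1/2\le s\le t/6$, then those at the next height have
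\[
 u\ge t-2\log(1+e^{t/3-s})\ge t/3+2s-2e^{-t/6}\ge t/3+3s/2 .
\]
Thus the values alternate between the two sides of $t/3$. Since $t\le2h$, their distance from $t/3$ is at least $t/4$ at height $h-1$. So $u_\nu\ge t/3$ at one end of $J$, and $u_\nu\le-t/6$ at the other. This proves (1).

\paragraph{Consecutive switches.}
Let $\nu'=\lfloor\nu/2\rfloor$. Every child subtree of $T(j,\nu)$ or $T(j,\nu+1)$ is a copy of $T(j-1,\nu')$ or $T(j-1,\nu'+1)$. Passing from $\nu$ to $\nu+1$ replaces one copy of the former by the latter. Since $dx/du=q$, the mean value theorem gives
\begin{equation}\label{eq:consecutive}
 u_{T(j,\nu+1)}-u_{T(j,\nu)}=(-1)^{j+1}g\prod_{i<j}\bar q_i ,
\end{equation}
where $\bar q_i$ lies between the values of $q$ at a skeleton vertex of height $i$ in the two trees. In particular, the values of $x$ at two siblings in a skeleton differ by at most $\log2$.

Call a tree $T(j,\nu)$ \emph{saturated} at $t$ if $q\ge1-\eta$ at all its skeleton vertices. We claim that both child subtrees of a balanced switch are saturated.

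Suppose a skeleton vertex of positive height has $u\le t/2+2$, and let $w$ be one of its children. Then $x_w$ is within $1/2$ of $(t-u)/2$. Hence $x_w\ge1$, which gives $0\le x_w-u_w\le1/2$ and $|u_w-(t-u)/2|\le1$. By induction from the root, a skeleton vertex at depth $d$ satisfies
\[
 \Bigl|u-\frac t3\bigl(1-(-\tfrac12)^d\bigr)\Bigr|\le2 .
\]
For $d\ge1$ this gives $t/4-2\le u\le t/2+2$. Hence $1-q\le e^{2-t/4}\le\eta$, as claimed.

By \eqref{eq:consecutive}, $u_\nu$ is monotone in $\nu$. If $T_\nu$ and $T_{\nu+1}$ are both balanced, then
\[
 |u_{\nu+1}-u_\nu|\ge\tfrac12(1-\eta)^h\ge1/(2Q).
\]
This proves (2).

\paragraph{The influence of the root.}
At height $0$ we have $1-\eta\le\delta\le1$. So \eqref{eq:rec} gives $|\delta_\nu|\le2^{h+1}$. For a skeleton vertex of height $j$, put $\gamma=(-1)^j(\delta-1/3)$. The recursion can be written as
\[
 \delta_v-\tfrac13=-\sum_w\bigl(\delta_w-\tfrac13\bigr)+\sum_w(1-q_w)\delta_w .
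\]
If the two children have $q_w\ge1-\eta$ and $\gamma_w\ge1/2$, then $|\delta_w|\le2\gamma_w$, and therefore
\begin{equation}\label{eq:growth}
 \gamma_v\ge(1-2\eta)\sum_w\gamma_w .
\end{equation}
By induction, $\gamma\ge\frac12(2-4\eta)^j$ at height $j$ in a saturated tree or a balanced switch. At the root of a balanced switch this gives $\gamma\ge2^h/(2Q)\ge1$, and so $|\delta_\nu|\ge\frac23\gamma\ge2^h/(3Q)$.

\paragraph{The remaining variance.}
We next show that if $T(j,\nu)$ and $T(j,\nu+1)$ are both saturated, their root values of $\gamma$ differ by at most one tenth of the smaller value. For $j=0$ the difference is at most $\eta$. For $j\ge1$, let $\gamma_*$ be the smaller of the root values in $T(j-1,\nu')$ and $T(j-1,\nu'+1)$. Both of these trees are saturated. By induction, their root values of $q\delta$ differ by at most $(0.1+2.2\eta)\gamma_*$. This is the difference to be bounded, and by \eqref{eq:growth} both values at height $j$ are at least $(2-4\eta)\gamma_*$. The assertion follows since $\eta\le1/30$.

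Thus siblings in the skeleton of a balanced switch have values of $\gamma$ within a factor $1.1$. By \eqref{eq:growth}, each is at most $0.6$ times the value at their parent. Hence $|\delta_v|\le3\cdot0.6^d|\delta_\nu|$ at depth $d$, and the nonroot skeleton vertices satisfy
\[
 \sum_v\rho_v\le9\eta\delta_\nu^2\sum_{d\ge1}2^d\cdot0.36^d\le24\eta\delta_\nu^2 .
\]
Every vertex outside the skeleton has $|\delta_v|\le1$, so these vertices contribute at most $2^h\ell$. This is at most $\eta\delta_\nu^2$ for large $\ell_0$, because $\ell\le h$, $\eta\ge2^{-h/4}$, and $\delta_\nu^2\ge3.2^h/9$. Now \eqref{eq:topdown} proves (3).
\end{proof}

\section{Trees with many breaks}\label{sec:lower}

We first show that a balanced switch, smoothed by Gaussian noise, produces breaks near the mean.

\begin{lemma}\label{lem:valley}
There are absolute constants $\omega\in(0,1/10)$ and $c>0$ with the following property. Let $D>0$, and let $Y$ and $W$ be independent integer random variables such that:
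\begin{enumerate}
\item $Y$ is a sum of $N=\lfloor D^2/100\rfloor$ independent copies of an integer variable that has variance at most $1$, lies in an interval of length $\omega D$, and takes each of two consecutive values with probability at least $1/50$;
\item $\E\bigl(W-\E W-\delta(\beta-q)\bigr)^2\le\omega D^2$ for some Bernoulli variable $\beta$ of mean $q$ and some $\delta$, where $|q-1/2|\le\omega$ and $D\le|\delta|\le2D$.
\end{enumerate}
Then $p_j=\Prob(Y+W=j)$ satisfies $p_{k-1}p_{k+1}-p_k^2\ge cD^{-4}$ whenever $|k-\E(Y+W)|\le1$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\omega,c\to0$. Along it $D\to\infty$, since $\omega D\ge1$. The variance $s^2$ of $Y$ lies between $N/100$ and $N$. So $s\asymp D$, and we may assume that $|\delta|/(2s)\to d\in[5,\infty)$.

By Lindeberg's theorem and (2), $(Y+W-k)/s$ converges in law to the density
\[
 f(x)=\frac1{2\sqrt{2\pi}}\Bigl(e^{-(x-d)^2/2}+e^{-(x+d)^2/2}\Bigr).
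\]
The two consecutive values in (1) show that the characteristic function of each summand of $Y$ has modulus at most $e^{-\xi^2/500}$ on $[-\pi,\pi]$. Hence that of $(Y+W-k)/s$ has modulus at most $e^{-\xi^2/500}$ on $[-\pi s,\pi s]$.

Put $\Delta_1=(p_{k+1}-p_{k-1})/2$ and $\Delta_2=p_{k+1}+p_{k-1}-2p_k$. Fourier inversion and dominated convergence give
\[
 sp_k\to f(0),\qquad s^2\Delta_1\to f'(0)=0,\qquad
 s^3\Delta_2\to f''(0)=(d^2-1)f(0).
\]
Therefore
\[
 s^4(p_{k-1}p_{k+1}-p_k^2)=s^4\bigl(p_k\Delta_2+\tfrac14\Delta_2^2-\Delta_1^2\bigr)
 \longrightarrow(d^2-1)f(0)^2>0,
\]
a contradiction.
\end{proof}

Fix this $\omega$, and take $\ell_0$ large enough that $\eta\le\omega/200$.

The noise will come from the spider $\Sp_r$ with $r=\lfloor3\ell/2\rfloor$. By \eqref{eq:spider}, its root has $|u|\le3$ on $J$, so each root state has probability at least $1/25$. With conditional probability $1-O(r/\lambda)$, the size is $r+1$ when the root is occupied and $r$ when it is not. Thus both sizes have probability at least $1/50$. By \eqref{eq:topdown}, the variance is at most $1/4+2r/\lambda\le1$. Since $\alpha(\Sp_r)=r+1$, the mean is at most $\alpha(\Sp_r)-1/50$.

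\begin{proposition}\label{prop:construction}
For $h\ge\ell\ge\ell_0$, there is a tree $T$ with at most $8\cdot4^h\ell$ vertices that has at least $c\,4^he^{-21\eta h}$ breaks $k\le(1-c/\ell)\alpha(T)$.
\end{proposition}

\begin{proof}
We choose a scale for the jumps, select switches that rarely interfere, and then count.

\paragraph{Choosing the scale.}
By Proposition~\ref{prop:switch}(1), the integral of $|\delta_\nu|=|u_\nu'|$ over $\{t\in J:|u_\nu|\le\omega\}$ is at least $2\omega$. By part (3), the values of $|\delta_\nu|$ on these sets are covered by at most $4Q$ intervals $[D,2D]$ with
\[
 2^h/(3Q)\le D\le2^{h+1}.
\]
For one such $D$, the sets
\[
 P_\nu=\{t\in J:|u_\nu|\le\omega,\ D\le|\delta_\nu|\le2D\}
\]
therefore satisfy
\begin{equation}\label{eq:windows}
 \sum_\nu|P_\nu|\ge\frac{2\omega\,2^h}{4Q\cdot2D}\ge\frac{\omega}{8Q}.
\end{equation}
Note that $D\ge1.8^h/3$. By parts (2) and (4),
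\begin{equation}\label{eq:interference}
 \sum_\nu\int_{P_\nu}\sum_\kappa\sigma_\kappa^2\,dt
 \le5Q(2^h+1)\cdot3\cdot2^h\le270Q^3D^2 .
\end{equation}

\paragraph{Selecting the switches.}
Let $p_0=10^{-4}\omega^2Q^{-4}$. Since $Q^4\le1.5^h$, we can choose $p\in[p_0/2,p_0]$ such that $p(2^h+1)$ is an integer. Let $\mathcal A$ be a uniformly random subset of $\{0,\ldots,2^h\}$ of that size. For $\nu\in\mathcal A$, put
\[
 \Gamma_\nu=\Bigl\{t\in P_\nu:\sum_{\kappa\in\mathcal A\setminus\{\nu\}}\sigma_\kappa^2\le\omega D^2/2\Bigr\}.
\]
Two distinct labels both lie in $\mathcal A$ with probability at most $p^2$. Markov's inequality, \eqref{eq:windows}, and \eqref{eq:interference} give
\[
 \E\sum_{\nu\in\mathcal A}|\Gamma_\nu|
 \ge\frac{p\omega}{8Q}-\frac{540p^2Q^3}{\omega}\ge\frac{p\omega}{16Q}\ge cQ^{-5}.
\]
Fix a set $\mathcal A$ that attains this bound. On $P_\nu$ we have
\begin{equation}\label{eq:jump}
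 \sigma_\nu^2\ge q(1-q)\delta_\nu^2\ge D^2/5,
\end{equation}
where $q$ is the occupation probability of the root. So the sets $\Gamma_\nu$ are disjoint, and their union $\Gamma$ has measure at least $cQ^{-5}$.

\paragraph{Counting the breaks.}
Let $F$ be the disjoint union of the switches $T_\nu$ with $\nu\in\mathcal A$ and $N=\lfloor D^2/100\rfloor$ copies of $\Sp_r$. Form $T$ by joining a new vertex to the root of each component. Since $p\,4^h\le10^{-3}D^2$, the order of $T$ is at most $2D^2\ell\le8\cdot4^h\ell$.

Let $t\in\Gamma_\nu$. In the model on $F$, let $Y$ count the occupied vertices in the $N$ spiders and let $W$ count those in the switches. Let $\beta$ indicate that the root of $T_\nu$ is occupied. By Proposition~\ref{prop:switch}(3),
\[
 \E\bigl(W-\E W-\delta_\nu(\beta-q)\bigr)^2\le100\eta D^2+\omega D^2/2\le\omega D^2 .
\]
Also $r+1\le2h\le\omega D$. Thus Lemma~\ref{lem:valley} applies, and $p_{k-1}p_{k+1}-p_k^2\ge cD^{-4}$ in $F$ whenever $|k-\mu_F(t)|\le1$.

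In $T$, the new vertex is occupied with probability at most $\lambda(24/25)^N$, which is $o(D^{-4})$ because $\lambda\le e^{2h}\le D^C$. When it is unoccupied, the law is that of $F$. Hence each such $k$ is a break of $T$. Moreover,
\[
 k\le\alpha(F)-N/50+1\le\alpha(T)-cD^2\le(1-c/\ell)\alpha(T).
\]

Every point of $\mu_F(\Gamma)$ is therefore within $1/2$ of one of these breaks, so their number is at least the measure of $\mu_F(\Gamma)$. The function $\mu_F$ is increasing, and $\mu_F'\ge D^2/5$ on $\Gamma$ by \eqref{eq:jump}. That measure is thus at least
\[
 cD^2Q^{-5}\ge c\,4^hQ^{-7}=c\,4^he^{-21\eta h}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:bulk}]
For Theorem~\ref{thm:main}, let $\ell=\lceil4\log_2h\rceil$, and take the largest $h$ with $8\cdot4^h\ell\le n$. Then $\eta h\le1$ and $\ell=O(\log\log n)$. Proposition~\ref{prop:construction} gives at least $c\,4^h\ge cn/\log\log n$ breaks.

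For Theorem~\ref{thm:bulk}, let $\ell=\lfloor c/\varepsilon\rfloor$, with $c$ from Proposition~\ref{prop:construction}. This is at least $\ell_0$ when $\varepsilon$ is small. Again take the largest $h$ with $8\cdot4^h\ell\le n$. For large $n$, the number of breaks below $(1-\varepsilon)\alpha$ is at least
\[
 c\,(4^h)^{1-16\eta}\ge n^{1-17\eta}.
\]
Finally, $17\eta=17\cdot2^{-\ell/4}\le e^{-c'/\varepsilon}$ for an absolute $c'>0$ and all small $\varepsilon$.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

Our bounds match only up to the constants $c$ and $C$. We do not know whether the maximum number of breaks, divided by $n/\log\log n$, has a limit. Two other questions remain.

\paragraph{The first break.}
Fang et al.~\cite[Section~9]{FLNYZ} ask for the largest $b_{lc}$ such that large forests are log-concave up to $(b_{lc}-o(1))\alpha$. The lower bound in Theorem~\ref{thm:bulk} implies $b_{lc}<1$. Theorem~\ref{thm:main} shows that the answer becomes $1$ if a set of indices of density zero may be discarded. Our estimates do not determine $b_{lc}$.

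\paragraph{Beyond forests.}
Lemma~\ref{lem:kato} uses the fact that a subtree depends on the rest of the forest through a single two-state variable. It would be interesting to know whether graphs of any fixed treewidth also have only $o(n)$ breaks, and whether planar graphs can have linearly many.

\begin{thebibliography}{99}

\bibitem{AMSE} Y.~Alavi, P.~J.~Malde, A.~J.~Schwenk, and P.~Erd\H{o}s. The vertex independence sequence of a graph is not constrained. \emph{Congr. Numer.} 58 (1987), 15--23.

\bibitem{BR1} C.~Bautista-Ramos. Multiple breaks of log-concavity in the independence polynomials of trees. arXiv:2511.00334, 2025.

\bibitem{BR2} C.~Bautista-Ramos. Unbounded log-concavity breaks in independence polynomials of spherically symmetric trees. arXiv:2610.04172, 2026.

\bibitem{BGG} C.~Bautista-Ramos, C.~Guill\'en-Galv\'an, and P.~G\'omez-Salgado. Linear recurrences for non-log-concave independence polynomials of trees. arXiv:2603.14204, 2026.

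\bibitem{BP} H.~Brezis and A.~C.~Ponce. Kato's inequality when $\Delta u$ is a measure. \emph{C. R. Math. Acad. Sci. Paris} 338 (2004), 599--604.

\bibitem{Fan} H.~Fan. Prescribed and simultaneous failures of log-concavity in trees with perfect matchings. arXiv:2610.18340, 2026.

\bibitem{FLNYZ} E.~X.~Fang, J.~Lu, E.~Nevo, Y.~Yao, and H.~Zheng. Unimodality of independence polynomials for sufficiently large forests. arXiv:2609.20961, 2026.

\bibitem{Galvin} D.~Galvin. Trees with non log-concave independent set sequences. arXiv:2502.10654, 2025.

\bibitem{KL} O.~Kadrawi and V.~E.~Levit. The independence polynomial of trees is not always log-concave starting from order 26. \emph{Ars Math. Contemp.} 25 (2025), P4.03.

\bibitem{KLYM} O.~Kadrawi, V.~E.~Levit, R.~Yosef, and M.~Mizrachi. On computing of independence polynomials of trees. In \emph{Recent Research in Polynomials}, IntechOpen, 2023.

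\bibitem{Kato} T.~Kato. Schr\"odinger operators with singular potentials. \emph{Israel J. Math.} 13 (1972), 135--148.

\bibitem{KS} H.~Kesten and B.~P.~Stigum. Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.} 37 (1966), 1463--1481.

\bibitem{Levit} V.~E.~Levit. Barrier log-concavity of large forests. arXiv:2610.22098, 2026.

\bibitem{LM} V.~E.~Levit and E.~Mandrescu. Very well-covered graphs with log-concave independence polynomials. \emph{Carpathian J. Math.} 20 (2004), 73--80.

\bibitem{LVZ} W.~Li, K.~Vallier, and T.~Zhang. Unimodality of forest independence polynomials. arXiv:2610.07943, 2026.

\bibitem{RS} E.~Ramos and S.~Sun. An AI enhanced approach to the tree unimodality conjecture. arXiv:2510.18826, 2025.

\bibitem{Weitz} D.~Weitz. Counting independent sets up to the tree threshold. In \emph{Proc. 38th ACM Symposium on Theory of Computing} (2006), 140--149.

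\end{thebibliography}

\end{document}
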